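# Neumann's series on Lipschitz domains of finite cyclic variation

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the double layer operator on the connected boundary $\Gamma$ of a bounded Lipschitz domain in $\mathbb R^n$, $n\ge3$. This operator acts on $C(\Gamma)$ exactly when $\Gamma$ has finite cyclic variation. We prove that in this case its spectral radius modulo constants is always less than $1/2$. For these domains this settles the problem, going back to Neumann and Radon, of the uniform convergence of Neumann's series. Under the same hypothesis we prove Kenig's spectral radius conjecture on $L^2(\Gamma)$. The results cover Lipschitz polyhedra, piecewise $C^{1,\alpha}$ Lipschitz domains and subanalytic Lipschitz domains in every dimension $n\geq 3$. The proof attaches to $\Gamma$ a compact family of transmission problems, analyses its conical members, and descends to them by induction on the cyclic variation.

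**Keywords:** double layer potential, spectral radius, transmission problem, indicial operator.

## 1. Introduction

Carl Neumann solved the Dirichlet problem on convex domains by iterating the double layer operator. The iteration converges geometrically when the spectral radius of this operator, taken modulo constants, is less than $1/2$. We establish this inequality on continuous functions for every Lipschitz domain with connected boundary in dimension $n\ge3$ on which the question makes sense.

### 1.1 Overview

Let $\Omega\subset\mathbb R^n$ be a bounded domain with boundary $\Gamma$, surface measure $\sigma$ and outer normal $\nu$. With $\omega_n=|S^{n-1}|$, set
$$
k(x,y)=\frac{\langle y-x,\nu(y)\rangle}{\omega_n|y-x|^n},\qquad Kf(x)=\int_\Gamma k(x,y)f(y)\,d\sigma(y).
$$
Then $K1=\frac12$ almost everywhere. We denote the transpose of $K$ by $K^*$.

Two *assumptions* are in force throughout.

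*i)* $n\ge3$, the domain $\Omega$ is Lipschitz, and $\Gamma$ is connected.

*ii)* The *cyclic variation*
$$
V=\sup_{x\in\Gamma}\int_\Gamma|k(x,y)|\,d\sigma(y)
$$
is finite.

For the problem on $C(\Gamma)$ the second assumption is no restriction. By theorems of Král [Kr] and Burago–Maz'ya [BM], it is necessary and sufficient for $K$ to define a bounded operator on $C(\Gamma)$.

Our scheme shares its use of limiting model problems with Bohlen's work on Lie manifolds with boundary [B]. There a singular space with a separating hypersurface gives rise to a family of boundary problems over a compact parameter space. The Fredholm property is derived from the limiting members of the family, the indicial symbols.

Here the hypersurface is $\Gamma$, and $\lambda-K^*$ is the trace of a potential operator for a transmission problem across $\Gamma$. The parameter space is the closure of the set of rescaled domains $(\Omega-x)/s$, and the indicial problems are the transmission problems on cones.

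A manifold with corners has finite depth, which allows an induction over its faces. A surface of finite cyclic variation comes with no stratification. We use in place of the depth the part $b(x,s)$ of the cyclic variation that lies at distance more than $s$ from $x$. This function is bounded and monotone in $s$, and the domain is almost conical wherever it is almost constant. The pseudodifferential calculus of [B] is not needed.

### 1.2 Results

The main result is the following.

**Theorem 1.1.** *The spectral radius of $K$ on $C(\Gamma)/\mathbb C$, and on $L^\infty(\Gamma)/\mathbb C$, is less than $1/2$. In particular, the essential spectral radius of $K$ on $C(\Gamma)$ is less than $1/2$.*

Its proof passes through the $L^2$ statement. Write $L^2_0(\Gamma)$ for the functions of integral zero.

**Theorem 1.2.** *The spectral radius of $K^*$ on $L^2_0(\Gamma)$ is less than $1/2$.*

**Theorem 1.3.** *There is $q_0<2$ such that the spectral radius of $K$ on $L^q(\Gamma)/\mathbb C$ is less than $1/2$ for $q_0<q\le\infty$. For $h\in C(\Gamma)$, Neumann's series $2\sum_{m\ge0}(-2K)^mh$ converges geometrically in $C(\Gamma)/\mathbb C$. The double layer potential of its sum solves the Dirichlet problem with datum $h$, up to an additive constant.*

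On $C(\Gamma)$ the inequality is classical for convex domains and for smooth domains. Radon [R] treated plane curves of bounded rotation without cusps. The theory of [Kr], [BM] bounds the essential norm, but this norm can exceed $1/2$ on simple polyhedra [KW]. The closest earlier results are those of Rathsfeld [Ra] and Grachev–Maz'ya [GM] for polyhedra in $\mathbb R^3$. For general sets the inequality has served as a hypothesis, for example in [Me]. See [W] for the history.

Theorem 1.2 is the assertion of Kenig's conjecture [Ke, Problem 3.2.12]. It was known for $C^1$ domains [FJR], convex domains [FSS], small Lipschitz constants and curvilinear polygons [Mi], and Lipschitz polyhedra in $\mathbb R^3$ [E]. Real spectral values were excluded in [EFV]. A recent account is [CHPV]. To our knowledge, both theorems are new even for polyhedra in $\mathbb R^4$ and for semialgebraic domains in $\mathbb R^3$.

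Kenig posed his conjecture for all Lipschitz domains, and we prove nothing when $V=\infty$. We recall that Colbrook and Sadeghi have announced a planar counterexample to the unrestricted conjecture. We have not checked it and do not use it. The case $n=2$ and non-Lipschitz domains are not treated here.

Several ingredients have well-known origins. The analysis on cones follows Kondrat'ev [Ko] and, for this operator in $\mathbb R^3$, Elschner [E]. Counting non-conical scales and splitting cones are ideas from quantitative stratification [CN]. The stopping regions and the induction are modelled on [DS] and [LM], and the estimate for atoms on [DK]. Layer potentials on conical domains were studied with groupoids in [CQ].

Section 2 recalls layer potentials and introduces the transmission problem. Section 3 describes the geometry of $\Gamma$, and Section 4 treats the indicial problems. Section 5 contains the estimates for one step of the induction. Theorem 1.2 is proved in Section 6, and the other two theorems in Section 7.

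## 2. Layer potentials

### 2.1 Properties

**Notation 2.1.** Let $\mathfrak L_d$ be the family of open sets in $\mathbb R^d$ which, in suitable orthonormal coordinates, lie above the graph of a function that vanishes at $0$ and has Lipschitz constant at most $\ell$. This family is compact in $L^1_{\rm loc}$. Fix $\ell$ and $r_0$ so that, for each $x\in\Gamma$, the set $\Omega-x$ agrees in $B(0,100r_0)$ with a member of $\mathfrak L_n$.

We write $\|\cdot\|_A$ for the $L^2$ norm on $A$. It is taken with respect to $\sigma$ if $A\subset\Gamma$, and with respect to Lebesgue measure otherwise. We abbreviate $\|\cdot\|=\|\cdot\|_\Gamma$. The Hardy–Littlewood maximal operator of $\Gamma$ is $\mathcal M$, and $\mathcal N$ is the two-sided nontangential maximal function.

Let $\Phi$ be the fundamental solution of $-\Delta$, and set $\mathcal S\phi=\Phi*(\phi\sigma)$. An *atom* is a function $g\in L^2_0(\Gamma)$, supported in a ball $B(x,\rho)$ with $x\in\Gamma$, such that $\|g\|\le\rho^{(1-n)/2}$.

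We use the following results. They require only assumption *i)*.

*i)* [CMM], [V]. The operator $K$ is bounded on $L^q(\Gamma)$ for $1<q<\infty$, and on $H^1(\Gamma)$. For $\phi\in L^2(\Gamma)$ we have $\nabla\mathcal S\phi\in L^2(\mathbb R^n)$ and $\|\mathcal N(\nabla\mathcal S\phi)\|\le C\|\phi\|$. The inner and outer traces of $\partial_\nu\mathcal S\phi$ are $(\frac12-K^*)\phi$ and $(-\frac12-K^*)\phi$.

*ii)* [V]. The operators $\pm\frac12-K^*$ are invertible on $L^2_0(\Gamma)$.

*iii)* [DK], see also [MT]. Their inverses map atoms to a bounded subset of $L^1(\Gamma)$.

For $0<h\le s\le r_0$ we have the trace inequality
$$
\|v\|^2+h^{-1}\|v\|^2_{\{\operatorname{dist}(\cdot,\Gamma)<h\}}\le C\big(s^{-1}\|v\|^2_{\mathbb R^n}+s\|\nabla v\|^2_{\mathbb R^n}\big).\tag{2.1}
$$
Put $p=2(n-1)/n$, so that $1<p<2$. If $B$ is a ball of radius $s\le r_0$ centred on $\Gamma$, and $v_B$ is the mean of $v$ over $B$, then
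$$
\|v-v_B\|^2_{\Gamma\cap B}\le Cs\|\nabla v\|_B^2,\qquad \Big|\int_\Gamma gv\,d\sigma\Big|\le C\|g\|_{L^p(\Gamma)}\|\nabla v\|_{\mathbb R^n}.\tag{2.2}
$$
The second inequality holds on the completion $\dot H^1$ of $C_c^\infty(\mathbb R^n)$.

Set $G_x(y)=(y-x)/(\omega_n|y-x|^n)$. At every point $x$ where $\Gamma$ has a tangent plane, the divergence theorem gives
$$
K\psi(x)=\tfrac12\psi(x)+\int_\Omega G_x\cdot\nabla\psi\,dy,\qquad\psi\in C_c^\infty(\mathbb R^n).\tag{2.3}
$$
The right side is continuous in $x$. Since $K$ has norm at most $V$ on $L^\infty(\Gamma)$, it preserves the subspace $C(\Gamma)$. This is the operator meant in Theorem 1.1.

### 2.2 A transmission problem

Until the end of Section 5 we fix $\lambda\in\mathbb C$ with
$$
|\lambda|\ge\tfrac12,\qquad\lambda\ne\pm\tfrac12 .
$$
Constants may depend on $\Omega$ and $\lambda$.

For a set $U$ put $a_U=\lambda-\frac12+1_U$. Then $\operatorname{Re}(\bar\lambda a_U)\ge c>0$, so the Lax–Milgram lemma and Caccioppoli's inequality apply. Moreover
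$$
\operatorname{Re}\big[(\lambda+\tfrac12)\overline{(\lambda-\tfrac12)}\big]=|\lambda|^2-\tfrac14\ge0.
$$
Thus **the two values of $a_U$ span a sector of opening at most $\pi/2$**. A *$U$-solution* is an $H^1$ solution of $\operatorname{div}(a_U\nabla w)=0$.

Given $\phi\in L^2(\Gamma)$, we always write $u=\mathcal S\phi$ and $g=(\lambda-K^*)\phi$. By the jump relations, for $v\in\dot H^1$,
$$
\int\nabla u\cdot\nabla v=\int_\Gamma\phi v\,d\sigma,\qquad\int a_\Omega\nabla u\cdot\nabla v=\int_\Gamma gv\,d\sigma.\tag{2.4}
$$
Define $Q_s(\phi)=\|g\|^2+s^{-1}\|\nabla u\|^2_{\mathbb R^n}$.

**Lemma 2.2.** *Let $B$ be a ball of radius $s\le r_0$ centred on $\Gamma$. Let $\zeta\in C_c^\infty(B)$ satisfy $|\nabla^j\zeta|\le Cs^{-j}$ for $j\le2$. Then*
$$
Q_s(\zeta\phi)\le C\big(\|g\|^2_{\Gamma\cap B}+s^{-1}\|\nabla u\|_B^2\big).
$$

*Proof.* Put $f=2\nabla\zeta\cdot\nabla u+(u-u_B)\Delta\zeta$ and $w=\Phi*f$. Then $\mathcal S(\zeta\phi)=\zeta(u-u_B)+w$, and
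$$
\|\nabla w\|_{\mathbb R^n}+s\|\nabla^2w\|_{\mathbb R^n}\le Cs\|f\|_B\le C\|\nabla u\|_B.
$$
This bounds the energy term. Taking the jump of the conormal derivative gives
$$
(\lambda-K^*)(\zeta\phi)=\zeta g+(u-u_B)\partial_\nu\zeta+\partial_\nu w.
$$
Now apply (2.1) and (2.2). ∎

**Lemma 2.3.** *Let $B\subset\mathbb R^d$ be a ball and suppose $|(U\triangle U')\cap B|\le\vartheta|B|$. For every $U$-solution $w$ in $B$ there is a $U'$-solution $w'$ in $\frac12B$ with*
$$
\|\nabla(w-w')\|_{\frac12B}\le C\vartheta^{c}\|\nabla w\|_B .
$$
*If $d=n$ and $U=\Omega$, the same holds for $w=u$, with the additional term $C\|g\|_{L^p(\Gamma\cap B)}$ on the right.*

*Proof.* Choose $w'$ with $w-w'\in H^1_0(\frac12B)$. Coercivity bounds the left side by $C\|\nabla w\|_{(U\triangle U')\cap\frac12B}$. The first claim follows from Hölder's inequality and the reverse Hölder inequality for gradients of solutions of elliptic systems [G, Ch. V].

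For the second claim, first replace $u$ by the $\Omega$-solution with the same values on $\partial B$. By (2.2) and (2.4), the difference has energy norm at most $C\min\{\|g\|_{L^p(\Gamma\cap B)},\|\nabla u\|_B\}$. ∎

## 3. Boundary geometry

The Jacobian of the radial projection of $\Gamma$ from $x$ is $\omega_n|k(x,\cdot)|$. Hence, for Borel sets $A\subset\Gamma$,
$$
\int_A|k(x,y)|\,d\sigma(y)=\frac1{\omega_n}\int_{S^{n-1}}\#\{t>0:x+t\xi\in A\}\,d\xi.\tag{3.1}
$$

**Example 3.1.** *i)* Suppose $\Omega$ is a polyhedron, or is semialgebraic or subanalytic, or is definable in any o-minimal structure. Then the intersection of $\Gamma$ with a ray has a uniformly bounded number of components [DM]. Since $|\Gamma|=0$, almost every ray from $x$ contains no segment of $\Gamma$. Thus $V<\infty$ by (3.1).

*ii)* We also have $V<\infty$ if $\Gamma$ is contained in a finite union of boundaries of convex bodies and compact pieces of $C^{1,\alpha}$ hypersurfaces. For a convex body use (3.1). On a $C^{1,\alpha}$ piece $S$ use
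$$
|\langle y-x,\nu(y)\rangle|\le C\big(\operatorname{dist}(x,S)+|y-x|^{1+\alpha}\big).
$$
No condition on how the pieces meet is needed, beyond the Lipschitz property of $\Omega$.

**Definition 3.2.** Fix a smooth nonincreasing function $\chi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\chi_{x,s}(y)=\chi(|y-x|/s)$ and
$$
b(x,s)=\int_\Gamma|k(x,y)|\,(1-\chi_{x,s}(y))\,d\sigma(y),\qquad x\in\Gamma,\ s>0.
$$
For $\delta\le\frac12$ and $s\le r$, we call $y\in\Gamma$ *$(\delta,s,r)$-conical* if $b(y,\delta s)-b(y,r)\le2\delta$.

The function $b$ takes values in $[0,V]$ and is smooth and nonincreasing in $s$. The $x$-gradient of the integrand is bounded by $C|x-y|^{-n}1_{|x-y|\ge s}$. So there is $C_0\ge1$ with
$$
|b(x,s)-b(x',s)|\le C_0|x-x'|/s.\tag{3.2}
$$
For $s\le r$ we also have
$$
\int_{2s\le|y-x|\le r}|k(x,y)|\,d\sigma(y)\le b(x,s)-b(x,r).\tag{3.3}
$$

**Lemma 3.3.** *Let $y$ be $(\delta,s,r)$-conical, and let $U_y$ be the cone over $\{\xi\in S^{n-1}:y+r\xi\in\Omega\}$. Then*
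$$
|(\Omega\triangle(y+U_y))\cap B(y,s')|\le C\delta s'^{\,n},\qquad s\le s'\le r.
$$

*Proof.* By (3.1) and (3.3), the segment $\{y+t\xi:2\delta s\le t\le r\}$ misses $\Gamma$ except for a set of directions of measure at most $2\omega_n\delta$. On a segment missing $\Gamma$, the function $1_\Omega$ is constant. The remaining ball $B(y,2\delta s)$ has volume at most $C\delta s^n$. ∎

The *spine* of a cone $U\in\mathfrak L_n$ is the largest linear subspace $L$ with $U+L=U$. If $L$ has codimension $d$, then $U=L\times U'$ with $U'\in\mathfrak L_d$. Indeed, the Lipschitz bound means that $U$ is stable under addition of a circular cone of fixed aperture, and this property passes to the quotient by $L$. We have $d=1$ only for half-spaces.

**Lemma 3.4.** *Given $\vartheta>0$, the following holds for all sufficiently small $\delta$. Let $r\le r_0$ and $s\le10\delta r$. Let $y\in Z\subset\Gamma\cap B(y,2s)$, and suppose that every point of $Z$ is $(\delta,s,r)$-conical. Then there is a cone $U\in\mathfrak L_n$, with spine $L$, such that*
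$$
|(\Omega\triangle(y+U))\cap B(y,s)|\le\vartheta s^n,\qquad \operatorname{dist}(z-y,L)\le\vartheta s\quad(z\in Z).
$$

*Proof.* Otherwise take counterexamples with $\delta_i\to0$. Along a subsequence, $(\Omega-y_i)/s_i$ converges in $L^1_{\rm loc}$ to some $U\in\mathfrak L_n$. Also, the closures of $(Z_i-y_i)/s_i$ converge in Hausdorff distance to a compact set $Z_\infty\ni0$.

By Lemma 3.3, $U$ is invariant under the dilations about every $z\in Z_\infty$. Composing dilations about $0$ and about $z$ gives all translations along $\mathbb Rz$. So $U$ is a cone whose spine contains $Z_\infty$. This is a contradiction for large $i$. ∎

## 4. Indicial problems

In this section $B_\theta$ denotes the ball of radius $\theta$ about the origin.

**Proposition 4.1.** *There are $\alpha\in(0,\frac12]$ and $C$ with the following property. Let $2\le d\le n$ and $m=\max\{d-2,1\}$. If $U\in\mathfrak L_d$ is a cone and $w$ is a $U$-solution in $B_1$, then*
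$$
\|\nabla w\|^2_{B_\theta}\le C\theta^{m+2\alpha}\|\nabla w\|^2_{B_1},\qquad0<\theta\le1.
$$

*Proof.* First fix $U$, and write $a=a_U$. The operators $\mathcal T_tw=w(e^{-t}\,\cdot)$ form a strongly continuous semigroup on the Hilbert space of solutions modulo constants. They satisfy
$$
\|\nabla\mathcal T_tw\|_{B_1}^2=e^{(d-2)t}\|\nabla w\|^2_{B_{e^{-t}}}.
$$
By the Caccioppoli and Rellich theorems, $\mathcal T_1$ is compact.

If its spectral radius is zero, we have decay of every order. Otherwise an eigenvalue of maximal modulus has a finite-dimensional eigenspace, which is invariant under the semigroup. It contains a nonconstant $w$ with $\mathcal T_tw=e^{-zt}w$ modulo constants. The norm of $\mathcal T_t$ is then $O(e^{-\kappa t})$ for every $\kappa<\operatorname{Re}z$. So we must show that $\operatorname{Re}z>0$ if $d\ge3$, and that $\operatorname{Re}z>\frac12$ if $d=2$.

Finite energy gives $\operatorname{Re}z>1-d/2$. In polar coordinates $(\rho,\xi)$, and up to a constant, $w=\rho^zv(\xi)$ if $z\ne0$, and $w=c\log\rho+v(\xi)$ if $z=0$.

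*i) The case $d\ge3$.* If $z=0$, the equation becomes $\int a\nabla v\cdot\nabla\zeta=c(d-2)\int a\zeta$ on $S^{d-1}$. Taking $\zeta=1$ and then $\zeta=\bar v$ shows that $w$ is constant. Hence $z\ne0$, and
$$
\int_{S^{d-1}}a|\nabla v|^2=z(z+d-2)\int_{S^{d-1}}a|v|^2.
$$
Both integrals lie in a sector of opening at most $\pi/2$, and the second is nonzero. Therefore $\operatorname{Re}[z(z+d-2)]\ge0$, that is,
$$
\operatorname{Re}z\,(\operatorname{Re}z+d-2)\ge(\operatorname{Im}z)^2.
$$
Together with $z\neq0$ and $\operatorname{Re}z>1-d/2$, this forces $\operatorname{Re}z>0$.

*ii) The case $d=2$.* Now $U$ is a sector of opening $\pi-\beta$, with $|\beta|<\pi$. On both arcs $v''+z^2v=0$, while $v$ and $av'$ are continuous. We may assume that $v$ is even or odd about the bisector. In these two cases the matching conditions give
$$
2\lambda\sin\pi z=\pm\sin\beta z.
$$
Thus $|\sin\pi z|\le|\sin\beta z|$. But if $0<\operatorname{Re}z\le\frac12$, the function
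$$
|\sin\mu z|^2=\sin^2(\mu\operatorname{Re}z)+\sinh^2(\mu\operatorname{Im}z)
$$
is strictly increasing in $\mu\in[0,\pi]$. Hence $\operatorname{Re}z>\frac12$.

*iii) Uniformity.* We have shown that $\|\nabla w\|_{B_\theta}\le C_U\theta^{m/2+2\alpha_U}\|\nabla w\|_{B_1}$ for some $\alpha_U>0$. By Lemma 2.3 there is $\theta_U<\frac12$ such that
$$
\|\nabla w\|_{B_{\theta_U}}\le\theta_U^{m/2+\alpha_U}\|\nabla w\|_{B_1}
$$
holds for the solutions belonging to every cone sufficiently close to $U$ in $L^1(B_1)$. This inequality can be iterated by homogeneity. Finitely many such neighbourhoods cover the compact set of cones in $\mathfrak L_d$. ∎

**Lemma 4.2.** *Let $U\in\mathfrak L_n$ be a cone whose spine $L$ has codimension $d\ge2$. Every $U$-solution in $B_1$ satisfies*
$$
\|\nabla w\|^2_{B_{1/4}\cap\{\operatorname{dist}(\cdot,L)<\theta\}}\le C\theta^{1+\alpha}\|\nabla w\|^2_{B_1}.
$$

*Proof.* Use coordinates $(y,z)\in\mathbb R^d\times L$, and assume $\theta<\frac12$. The coefficient does not depend on $z$. So difference quotients and Caccioppoli's inequality bound $\nabla_zw$ in $H^1(B_{3/4})$ by $C\|\nabla w\|_{B_1}$. The Sobolev inequality in $y$ then bounds the contribution of $\nabla_zw$ by $C\theta^{3/2}\|\nabla w\|^2_{B_1}$.

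For almost every $|z|<\frac14$ we have $\operatorname{div}_y(a\nabla_yw)=f$ in $\{|y|<\frac12\}$, where $f=-a\Delta_zw$. Put $\Psi(\rho)=\int_{|y|<\rho}|\nabla_yw|^2dy$. Compare $w$ with the homogeneous solution having the same values on $|y|=R$. Proposition 4.1 gives
$$
\Psi(\rho)\le C(\rho/R)^{1+2\alpha}\Psi(R)+CR^2\|f\|_2^2,\qquad\rho\le R\le\tfrac12.
$$
The usual iteration lemma [G, Ch. III, Lemma 2.1] yields $\Psi(\theta)\le C\theta^{1+\alpha}(\Psi(\frac12)+\|f\|_2^2)$. Integrate in $z$. ∎

**Lemma 4.3.** *Let $x\in\Gamma$ and $\rho\le R\le r_0$. Every $\Omega$-solution in $B(x,R)$ satisfies*
$$
\|\nabla w\|^2_{B(x,\rho)}\le C(\rho/R)^{n-2+\alpha}\|\nabla w\|^2_{B(x,R)}.
$$

*Proof.* Suppose $s\le\min\{R,\delta r_0\}$ and $x$ is $(\delta,s,s/\delta)$-conical. Lemma 3.4 with $Z=\{x\}$, Lemma 2.3 and Proposition 4.1 give
$$
\|\nabla w\|^2_{B(x,\theta s)}\le C(\theta^{n-2+2\alpha}+\vartheta^{2c})\|\nabla w\|^2_{B(x,s)}.
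$$
Choose $\theta$, then $\vartheta$, then $\delta$, so that the factor is at most $\theta^{n-2+\alpha}$.

Since $b(x,\cdot)$ is monotone and bounded by $V$, these hypotheses fail for only boundedly many of the scales $s=\theta^jR$. At those scales we use the trivial bound with factor $1$. ∎

## 5. Stopping regions

### 5.1 Construction

Let $0<\delta<1/100$ and $\eta=\delta/(2C_0)$. Fix $t\ge0$, $x_0\in\Gamma$ and $r\le r_0$ with $b(x_0,r)\ge t$. Put
$$
\Delta=\Gamma\cap\overline B(x_0,\eta r),\qquad\Delta'=\Gamma\cap B(x_0,2\eta r).
$$
By (3.2), $b(\cdot,r)\ge t-\delta$ on $\Delta'$. **In this section $\phi$ is supported in $\Delta$.** Constants and smallness conditions will not depend on $t,x_0,r,\phi$.

For $y\in\Delta$ define the stopping scale
$$
T(y)=\delta^{-1}\sup\{s\le r:b(y,s)\ge t+\delta\},
$$
with $\sup\emptyset=0$. For $s>0$ we then have
$$
T(y)\le s\le r\ \Longrightarrow\ b(y,\delta s)\le t+\delta,\ \text{ so }y\text{ is }(\delta,s,r)\text{-conical},\tag{5.1}
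$$
$$
s\le T(y)\ \Longrightarrow\ b(y,\delta s)\ge t+\delta.\tag{5.2}
$$

For the rest of this section assume that $T\le\eta r$ at some point of $\Delta$. Set
$$
D(x)=\inf_{y\in\Delta}\big(T(y)+|x-y|\big),\qquad F=\{D=0\}\subset\Delta.
$$
The function $D$ is $1$-Lipschitz. It satisfies $D\le\min\{T,3\eta r\}$ on $\Delta$ and $D\le4\eta r$ on $\Delta'$.

Let $0<\tau<10^{-3}$. By Vitali's lemma there are points $x_j\in\Delta\setminus F$ and balls
$$
B_j=B(x_j,\rho_j),\qquad\rho_j=\tau D_j,\qquad D_j=D(x_j),
$$
such that the $\frac12B_j$ cover $\Delta\setminus F$ and the $\frac1{10}B_j$ are disjoint. The balls $10B_j$ miss $F$ and have bounded overlap, and intersecting ones have comparable radii.

Choose nonnegative $\psi_j\in C_c^\infty(B_j)$ with
$$
|\nabla\psi_j|\le C/\rho_j,\qquad \int\psi_j\,d\sigma\ge c\rho_j^{n-1},\qquad \sum_j\psi_j\le1,
$$
and with $\sum_j\psi_j=1$ on $\Delta\setminus F$. For a function $f$, let $f_j=\int f\psi_j\,d\sigma/\int\psi_j\,d\sigma$. Define
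$$
Pf=1_Ff+\sum_jf_j\psi_j,\qquad Y^2=\sum_j\rho_j^{-1}\|\nabla u\|^2_{2B_j}.
$$
The operator $P$ equals its transpose and is a contraction on every $L^q(\Gamma)$. The quantity $Y$ is finite because $\mathcal N(\nabla u)\in L^2$. Our aim is to bound $Y$ and $\|\phi\|_F$.

**Lemma 5.1.** *If $\tau$ is small enough, depending only on $\Omega$ and $\lambda$, then $Y\le C\tau^{-1/2}(\|P\phi\|+\|g\|)$.*

*Proof.* The constants in this proof are independent of $\tau$. For $x\in\Delta'\setminus F$ put $l=l(x)=D(x)/20$ and $B^x=B(x,l)$. We have $2B_j\subset B^x$ whenever $|x-x_j|\le D_j/50$. Hence
$$
Y^2\le C\tau^{-1}\int_{\Delta'\setminus F}l^{-n}\|\nabla u\|^2_{B^x}\,d\sigma(x).\tag{5.3}
$$
Caccioppoli's inequality for (2.4) reads
$$
\|\nabla u\|^2_{B^x}\le Cl^{-2}\inf_c\|u-c\|^2_{2B^x}+Cl\|g\|^2_{\Gamma\cap2B^x}.
$$
For $u_0=\mathcal S(P\phi)$, Poincaré's inequality gives
$$
l^{-2}\inf_c\|u_0-c\|^2_{2B^x}\le C\|\nabla u_0\|^2_{2B^x}\le Cl\,\|\mathcal N(\nabla u_0)\|^2_{\Gamma\cap6B^x}.
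$$
The function $D$ is comparable to $l$ on $6B^x$. By Fubini's theorem, $g$ and $u_0$ therefore contribute at most $C(\|g\|^2+\|P\phi\|^2)$ to the integral in (5.3).

We estimate $u-u_0$ by duality. Let $\zeta$ be supported in $2B^x$, with mean zero and $L^2$ norm one, and put $w=\Phi*\zeta$. Then
$$
\|\nabla w\|_{\mathbb R^n}\le Cl,\qquad\|\nabla^2w\|_{\mathbb R^n}\le C,\qquad|\nabla w(y)|\le Cl^{1+n/2}|y-x|^{-n}\quad(y\notin3B^x).
$$
By (2.4) and (2.2),
$$
\Big|\int(u-u_0)\zeta\Big|=\Big|\sum_j\int_\Gamma\phi\,\psi_j(w-w_j)\,d\sigma\Big|\le C\sum_j\|\nabla u\|_{B_j}\|\nabla w\|_{B_j}.
$$
The balls with $|x_j-x|\le4l$ lie within distance $C\tau l$ of $\Gamma$. By (2.1), they satisfy $\sum\|\nabla w\|^2_{B_j}\le C\tau l^2$. For the other balls we use the pointwise bound on $\nabla w$.

Put $E_j=\rho_j^{-n/2}\|\nabla u\|_{2B_j}$, so that $Y^2=\sum\rho_j^{n-1}E_j^2$. We obtain
$$
l^{-1-n/2}\inf_c\|u-u_0-c\|_{2B^x}\le C\Big(\tau l^{-n}\sum_{|x_j-x|\le4l}\rho_j^nE_j^2\Big)^{1/2}+C\sum_j\frac{\rho_j^nE_j}{(D_j+|x-x_j|)^n}.
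$$
Both terms on the right have $L^2(d\sigma(x))$ norm at most $C\tau Y$. For the first this follows from Fubini's theorem. For the second, pair with $f\ge0$ and use
$$
\int_\Gamma\frac{f(x)\,d\sigma(x)}{(D_j+|x-x_j|)^n}\le CD_j^{-1}\inf_{\Gamma\cap B_j}\mathcal Mf.
$$

Altogether $Y^2\le C\tau^{-1}(\|P\phi\|^2+\|g\|^2+\tau^2Y^2)$. The last term can be absorbed when $\tau$ is small. ∎

We fix such a $\tau$ from now on. For a unit vector $e$, let $\Pi_{y,e}=\{z:\langle z-y,e\rangle<0\}$ and
$$
\beta(y,s,e)=s^{-n}\,|(\Omega\triangle\Pi_{y,e})\cap B(y,s)|.
$$
By (5.1) and Lemma 3.3, $\Omega$ is close to the same cone $y+U_y$ at all scales between $T(y)$ and $r$. Moving the centre from $y\in\Delta$ to $x_0$ changes $\beta(y,r,e)$ by at most $C\eta$. Hence
$$
|\beta(y,s,e)-\beta(x_0,r,e)|\le C\delta,\qquad y\in\Delta,\quad T(y)\le s\le r.\tag{5.4}
$$
Thus the region is either flat at all these scales or non-flat at all of them.

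### 5.2 The flat case

**Proposition 5.2.** *There is $\varepsilon>0$ such that the following holds for all sufficiently small $\delta$. If $\beta(x_0,r,e)\le\varepsilon$ for some $e$, then $\|\phi\|_F+Y\le C\|g\|$.*

*Proof.* We write $\Pi_x=\Pi_{x,e}$. Take $\delta$ so small that (5.4) gives $\beta(y,s,e)\le2\varepsilon$.

*i) Flatness.* Let $x\in\Delta'$, $s>0$ and $D(x)\le s\le r/10$. Choose $y\in\Delta$ with $T(y)+|x-y|\le2s$. Then $\beta(y,6s,e)\le2\varepsilon$.

Every small ball centred on $\Gamma$ contains a fixed proportion of $\Omega$ and of its complement. So $\Gamma\cap\overline B(y,3s)$ lies within $C\varepsilon^{1/n}s$ of $\partial\Pi_y$. With $\varepsilon_1=C\varepsilon^{1/n}$ we get
$$
|(\Omega\triangle\Pi_x)\cap B(x,s)|\le\varepsilon_1s^n,\qquad|\langle z-x,e\rangle|\le\varepsilon_1s\quad(z\in\Gamma\cap\overline B(x,s)).\tag{5.5}
$$
Since $\tau$ is fixed, we may enlarge $C$ so that (5.5) holds for $\tau D(x)\le s\le r/10$.

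At points $z\in F$, (5.5) holds at all small scales. So $\nu(z)=\pm e+O(\varepsilon_1)$ almost everywhere on $F$, and
$$
|k(x,z)|\le C\varepsilon_1|x-z|^{1-n}\qquad(x\in\Delta',\ \text{a.e. }z\in F).\tag{5.6}
$$

*ii) The functions $K\psi_j$.* We claim that, for almost every $x\in\Delta'$,
$$
|K\psi_j(x)|\le C\varepsilon_1^{1/n}\rho_j^{n-1}(\rho_j+|x-x_j|)^{1-n}.\tag{5.7}
$$
Suppose $x\in3B_j$. For the half-space $\Pi_x$ both sides of (2.3) vanish. Subtracting gives
$$
K\psi_j(x)=\int(1_\Omega-1_{\Pi_x})\,G_x\cdot\nabla\psi_j.
$$
Now use (5.5) with $s=4\rho_j$ and the inequality $\int_A|G_x|\le C|A|^{1/n}$.

Suppose $x\notin3B_j$. In (2.3) replace $\Omega$ by $\Pi_{x_j}$. By (5.5) the error is at most $C\varepsilon_1\rho_j^{n-1}|x-x_j|^{1-n}$. The new integral equals $\int_{\partial\Pi_{x_j}}\langle G_x,e\rangle\psi_j$. It obeys the same bound, because $|\langle x_j-x,e\rangle|\le\varepsilon_1|x-x_j|$. This proves (5.7).

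*iii) Smallness of $KP$.* Put
$$
\Sigma=\operatorname*{ess\,sup}_{x\in\Delta'}\Big(\sum_j|K\psi_j(x)|+\int_F|k(x,z)|\,d\sigma(z)\Big).
$$
If $x\in F$, then (5.1) and the continuity of $b$ give $b(x,s)\le t+\delta$ for all $s>0$. By (3.3), the bracket is at most $2\delta$.

If $x\notin F$, choose $y\in\Delta$ with $T(y)+|x-y|\le2D(x)$. For $R\ge2$, (5.1) and (3.2) give $b(x,RD(x))\le t+\delta+2C_0/R$. Hence
$$
\int_{2RD(x)\le|z-x|\le r}|k(x,z)|\,d\sigma(z)\le2\delta+2C_0/R.
$$
This bounds the contribution of the $B_j$ that miss $B(x,2RD(x))$, and of the part of $F$ outside that ball.

For the remaining terms use (5.6) and (5.7). We have $\rho_j+|x-x_j|\ge\tau D(x)$ and $\operatorname{dist}(x,F)\ge D(x)$. So these terms add up to at most
$$
C\varepsilon_1^{1/n}\int_{\Gamma\cap B(x,CRD(x))}(\tau D(x)+|x-z|)^{1-n}\,d\sigma(z)\le C\varepsilon_1^{1/n}\log R.
$$
Thus $\Sigma\le2\delta+2C_0/R+C\varepsilon_1^{1/n}\log R$. This is as small as we wish if we choose $R$, then $\varepsilon$, then $\delta$.

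The operator $1_{\Delta'}KP$ has norm at most $\Sigma$ on $L^\infty$, and at most $C$ on $L^{3/2}$. By the Riesz–Thorin theorem, $v=KPf$ satisfies
$$
\|v\|_{\Delta'}\le C\Sigma^{1/4}\|f\|.\tag{5.8}
$$

*iv) Conclusion.* Let $\nabla_\Gamma$ be the tangential gradient. Split $Pf$ by a cutoff equal to $1$ on $2B_j$ and supported in $3B_j$. Apply the $H^1(\Gamma)$ bound for $K$ to the near part, and the bound $|\nabla_xk|\le C|x-y|^{-n}$ to the far part. This gives
$$
\rho_j\|\nabla_\Gamma v\|_{\Gamma\cap B_j}\le C\|\mathcal Mf+\mathcal M(Pf)\|_{\Gamma\cap B_j}.
$$
Consequently, for $\Sigma\le 1$,
$$
\sum_j\rho_j^2\|\nabla_\Gamma(\psi_jv)\|^2\le C\|f\|^2.\tag{5.9}
$$

The function $\psi_jv$ has an extension in $H^1_0(2B_j)$ whose Dirichlet integral is at most $C\|\psi_jv\|\,\|\nabla_\Gamma(\psi_jv)\|$. To construct it, flatten $\Gamma$ in graph coordinates, take the Poisson extension and cut it off. Insert these extensions in the first identity of (2.4). By (5.8) and (5.9),
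$$
\begin{aligned}
\Big|\int_\Gamma\phi v\,d\sigma\Big|&\le\|\phi\|_F\|v\|_{\Delta'}+CY\Big(\sum_j\|\psi_jv\|\,\rho_j\|\nabla_\Gamma(\psi_jv)\|\Big)^{1/2}\\
&\le C\Sigma^{1/8}(\|\phi\|_F+Y)\|f\|.
\end{aligned}
$$
The left side is $|\int(PK^*\phi)f\,d\sigma|$. We also have $\lambda P\phi=Pg+PK^*\phi$ and $\|\phi\|_F\le\|P\phi\|$. With Lemma 5.1,
$$
|\lambda|\,\|P\phi\|\le\|g\|+C\Sigma^{1/8}(\|P\phi\|+\|g\|).
$$
For small $\Sigma$ this gives $\|P\phi\|\le C\|g\|$, and Lemma 5.1 finishes the proof. ∎

### 5.3 The singular case

**Proposition 5.3.** *Let $\varepsilon$ be as in Proposition 5.2, and let $\delta$ be sufficiently small. If $\beta(x_0,r,e)>\varepsilon$ for all $e$, then $\sigma(F)=0$ and $Y^2\le C_\delta Q_r(\phi)$.*

*Proof.* For $s\le s_0=10\eta r$ put
$$
Z_s=\{y\in\Delta:T(y)\le s\},\qquad W_s=\{x\in\mathbb R^n:\operatorname{dist}(x,Z_s)<s\},\qquad\mathcal E(s)=s^{-1}\|\nabla u\|^2_{W_s}.
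$$
Let $\theta\le1/16$ and $\vartheta\le\min\{\theta,\varepsilon/4\}$. Take a maximal $s/16$-separated set $\{y_i\}\subset Z_s$. The balls $B(y_i,s/8)$ cover $W_{\theta s}$. The balls $B^i=B(y_i,s)$ lie in $W_s$ and have bounded overlap.

By (5.1), Lemma 3.4 applies to $Z_s\cap2B^i$ when $\delta$ is small. It provides a cone $U_i$ with spine $L_i$ such that
$$
W_{\theta s}\cap B^i\subset\{\operatorname{dist}(\cdot,y_i+L_i)<2\theta s\}.\tag{5.10}
$$
By (5.4) we have $\beta(y_i,s,e)\ge\varepsilon/2$ for all $e$. So $U_i$ is not a half-space, and $L_i$ has codimension at least two. Lemmas 2.3 and 4.2 now give
$$
\|\nabla u\|^2_{W_{\theta s}\cap B(y_i,s/8)}\le C(\theta^{1+\alpha}+\vartheta^{2c})\|\nabla u\|^2_{B^i}+C\|g\|^2_{L^p(\Gamma\cap B^i)}.
$$

By (5.10), the set $W_{\theta s}\cap B^i$ is covered by $C\theta^{2-n}$ balls of radius $\theta s$. Hence
$$
\sigma(\Gamma\cap W_{\theta s}\cap B^i)\le C\theta\,\sigma(\Gamma\cap B^i).\tag{5.11}
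$$
For small $\theta$, the set $\Gamma\cap B^i\setminus W_{\theta s}$ therefore has measure at least $cs^{n-1}$. Since $2(n-1)/p=n$, it follows that
$$
s^{-1}\|g\|^2_{L^p(\Gamma\cap B^i)}\le C\int_{\Gamma\cap B^i\setminus W_{\theta s}}(\mathcal M|g|^p)^{2/p}\,d\sigma.
$$
Sum over $i$, and choose first $\theta$ and then $\vartheta$ small. We obtain
$$
\mathcal E(\theta s)\le\tfrac12\mathcal E(s)+C\int_{\Gamma\cap W_s\setminus W_{\theta s}}(\mathcal M|g|^p)^{2/p}\,d\sigma.
$$
For $s=s_m=\theta^ms_0$ the domains of integration are disjoint. Since $2/p>1$, the maximal theorem gives
$$
\sum_{m\ge0}\mathcal E(s_m)\le C(\mathcal E(s_0)+\|g\|^2)\le C_\delta Q_r(\phi).
$$

Each $2B_j$ lies in $W_{s_m}$, where $s_m$ is the smallest of these scales with $s_m\ge3D_j$. This $s_m$ is comparable to $\rho_j$. Therefore $Y^2\le C\sum_m\mathcal E(s_m)$.

Finally, $F\subset W_s$ for every $s$. For small $\theta$, summing (5.11) gives $\sigma(\Gamma\cap W_{\theta s})\le\frac12\sigma(\Gamma\cap W_s)$. So $\sigma(F)=0$. ∎

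## 6. Square integrable densities

**Proposition 6.1.** *Let $|\lambda|\ge\frac12$ and $\lambda\ne\pm\frac12$. For $\phi\in L^2(\Gamma)$, $x\in\Gamma$ and $s\le r_0$,*
$$
\|\phi\|^2_{\Gamma\cap B(x,s/2)}\le C\big(\|g\|^2_{\Gamma\cap B(x,s)}+s^{-1}\|\nabla u\|^2_{B(x,s)}\big).
$$

*Proof.* Fix $\delta$, and with it $\eta$, so that Propositions 5.2 and 5.3 both apply. Consider the following statement.

$(\mathrm A_t)$ *There is $C_t$ such that $\|\phi\|^2\le C_tQ_r(\phi)$ whenever $r\le r_0$, $b(x_0,r)\ge t$ and $\operatorname{supp}\phi\subset\overline B(x_0,\eta r)$.*

By Lemma 2.2, $(\mathrm A_t)$ implies that, for arbitrary $\phi$,
$$
\|\phi\|^2_{\Gamma\cap B(x,\eta s/2)}\le C\big(\|g\|^2_{\Gamma\cap B(x,\eta s)}+s^{-1}\|\nabla u\|^2_{B(x,\eta s)}\big)\quad\text{if }s\le r_0,\ b(x,s)\ge t.\tag{6.1}
$$

The statement $(\mathrm A_t)$ is vacuous for $t>V$. We show that $(\mathrm A_{t+\delta})$ implies $(\mathrm A_t)$, using the notation of Section 5.

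Suppose first that $T>\eta r$ on all of $\Delta$. Then $b(x,\delta\eta r)\ge t+\delta$ for $x\in\Delta$, by (5.2). Cover $\Delta$ by boundedly many of the corresponding balls in (6.1). This gives the required estimate.

Otherwise the construction of Section 5 applies. For $x\in\Delta\cap B_j$ we have $\rho_j\le D(x)\le T(x)$, so $b(x,\delta\rho_j)\ge t+\delta$. The same covering argument gives
$$
\|\phi\|^2_{\Gamma\cap B_j}\le C\big(\|g\|^2_{\Gamma\cap2B_j}+\rho_j^{-1}\|\nabla u\|^2_{2B_j}\big).
$$
Hence $\|\phi\|^2\le\|\phi\|_F^2+C(\|g\|^2+Y^2)$. By Proposition 5.2 or 5.3, this is at most $CQ_r(\phi)$.

After finitely many steps we reach $(\mathrm A_0)$. Since $b\ge0$, the proposition follows from (6.1) by covering. ∎

**Proof (of Theorem 1.2).** Let $|\lambda|\ge\frac12$ and $\lambda\ne\pm\frac12$. Taking $v=\bar u$ in (2.4) and using (2.2) gives $\|\nabla u\|_{\mathbb R^n}\le C\|g\|$. By Proposition 6.1,
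$$
\|\phi\|\le C\|(\lambda-K^*)\phi\|.
$$
For $\lambda=\pm\frac12$ the same bound holds on $L^2_0(\Gamma)$, by Section 2.1 *ii)*.

A spectral value of maximal modulus lies on the boundary of the spectrum, so it is an approximate eigenvalue. Its modulus must therefore be less than $\frac12$. ∎

## 7. Bounded densities

Now let $|\lambda|\ge\frac12$, with the values $\pm\frac12$ allowed. For $f\in L^\infty(\Gamma)$ put $h=(\lambda-K)f$ and $\operatorname{osc}h=\inf_c\|h-c\|_\infty$. We write $\|f\|_*$ for the BMO seminorm on $\Gamma$, defined with $L^2$ means.

**Lemma 7.1.** *We have $\|f\|_*\le C\operatorname{osc}h$.*

*Proof.* Let $g$ be an atom. By Theorem 1.2 there is $\phi\in L_0^2(\Gamma)$ with $(\lambda-K^*)\phi=g$. For every constant $c$,
$$
\int fg\,d\sigma=\int(h-c)\phi\,d\sigma.
$$
So it suffices to show $\|\phi\|_{L^1}\le C$. For $\lambda=\pm\frac12$ this is Section 2.1 *iii)*. Assume $\lambda\ne\pm\frac12$.

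Let $B(x,\rho)$ be the ball of the atom. The bound $\|\phi\|\le C\rho^{(1-n)/2}$ controls the $L^1$ norm of $\phi$ on $B(x,4\rho)$. It also disposes of the case $\rho\ge r_0$.

Let $\rho\le R\le r_0$. Take a vector field $H$ of $L^2$ norm one that vanishes in $B(x,R)$. Let $w\in\dot H^1$ solve
$$
\int a_\Omega\nabla w\cdot\nabla v=\int H\cdot\nabla v\qquad(v\in\dot H^1).
$$
Then $w$ is an $\Omega$-solution in $B(x,R)$, with $\|\nabla w\|_{\mathbb R^n}\le C$. By (2.4), (2.2) and Lemma 4.3,
$$
\Big|\int H\cdot\nabla u\Big|=\Big|\int_\Gamma g\,(w-w_{B(x,\rho)})\,d\sigma\Big|\le C\rho^{(2-n)/2}(\rho/R)^{(n-2+\alpha)/2}.
$$
Thus $\|\nabla u\|^2_{\mathbb R^n\setminus B(x,R)}\le CR^{2-n}(\rho/R)^\alpha$.

By Proposition 6.1, the $L^1$ norm of $\phi$ on $\{2R\le|y-x|\le4R\}$ is at most $C(\rho/R)^{\alpha/2}$. For $R=r_0$ the same argument covers all of $\{|y-x|\ge2r_0\}$. Sum over dyadic $R$. ∎

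To pass from BMO to $L^\infty$ we use the function $b$ once more. Let $c(x,s)$ be the mean of $f$ over $\Gamma\cap B(x,s/2)$. Put $\dot\chi_{x,s}=s\partial_s\chi_{x,s}$. This function is nonnegative and supported in $\{s\le|y-x|\le2s\}$.

**Lemma 7.2.** *For almost every $x\in\Gamma$ and all $r\le r_0$,*
$$
|f(x)-c(x,r)|\le C\operatorname{osc}h+C\int_0^rI(x,s)\,\frac{ds}s,
$$
*where*
$$
I(x,s)=\int_\Gamma|k(x,y)|\,\dot\chi_{x,s}(y)\,|f(y)-c(y,s)|\,d\sigma(y).
$$

*Proof.* Fix $x$ at which (2.3) and the equation $\lambda f-Kf=h$ hold, and at which $h(x)$ lies in the essential range of $h$. Put $\mu(s)=K\chi_{x,s}(x)$.

By (2.3), $\frac12-\mu(s)$ is an average of the fractions of the spheres $\partial B(x,\rho)$, $s\le\rho\le2s$, that lie in $\Omega$. So $|\mu(s)|\le\frac12-c$ for $s\le r_0$, and hence $|\lambda-\mu(s)|\ge c$. Define
$$
A(s)=\frac{h(x)+K\big((1-\chi_{x,s})f\big)(x)}{\lambda-\mu(s)}.
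$$
Since $k(x,\cdot)$ is integrable, $A(s)\to f(x)$ as $s\to0$.

Write $\bar c=c(x,s)$. Average the identity
$$
(\lambda-\tfrac12)\bar c=h-\lambda(f-\bar c)+K\big(\chi_{x,s}(f-\bar c)\big)+K\big((1-\chi_{x,s})(f-\bar c)\big)
$$
over $\Gamma\cap B(x,s/2)$. The second term on the right has mean zero. The third has mean $O(\|f\|_*)$, by the $L^2$ bound for $K$.

On this ball the fourth term differs from its value at $x$ by $O(\|f\|_*)$, because $|\nabla_xk|\le C|x-y|^{-n}$. Its value at $x$ is
$$
K\big((1-\chi_{x,s})f\big)(x)-\bar c\,(\tfrac12-\mu(s)).
$$
With Lemma 7.1 we conclude that
$$
|A(s)-c(x,s)|\le C\operatorname{osc}h.\tag{7.1}
$$

Differentiating the definition of $A$ gives
$$
sA'(s)=-\frac1{\lambda-\mu(s)}\int_\Gamma k(x,y)\,\dot\chi_{x,s}(y)\,\big(f(y)-A(s)\big)\,d\sigma(y).
$$
On the support of $\dot\chi_{x,s}$ we have $|A(s)-c(y,s)|\le C\operatorname{osc}h$, by (7.1) and Lemma 7.1. Integrate in $s$, using $\int_0^\infty\int_\Gamma|k|\,\dot\chi_{x,s}\,d\sigma\,ds/s\le V$, and apply (7.1) at $s=r$. ∎

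**Proof (of Theorem 1.1).** For $\kappa>0$ put
$$
J=\sup e^{\kappa b(y,s)}\,|f(y)-c(y,s)|.
$$
The supremum is over $s\le r_0$ and over a set of points $y$ of full measure, on which Lemma 7.2 holds and $f$ is bounded. Thus $J<\infty$.

Fix such a point $x$, and let $R>1$. Call a scale $s$ *bad* if $b(x,s)-b(x,Rs)>1/R$. Since
$$
\int_0^\infty\big(b(x,s)-b(x,Rs)\big)\frac{ds}s\le V\log R,
$$
the bad scales have $ds/s$-measure at most $VR\log R$. At these scales we use the bound $I(x,s)\le C\|f\|_*$, which holds for all $s\le r_0$.

If $s$ is not bad and $|y-x|\le2s$, then (3.2) gives
$$
b(y,s)\ge b(y,Rs)\ge b(x,s)-3C_0/R.
$$
Since $\int|k|\,\dot\chi_{x,s}\,d\sigma=-s\partial_sb(x,s)$, such scales satisfy
$$
I(x,s)\le Je^{3C_0\kappa/R}\,e^{-\kappa b(x,s)}\,\big(-s\partial_sb(x,s)\big).
$$
Insert both bounds in Lemma 7.2 and integrate. With a constant $C_1$ independent of $\kappa$ and $R$,
$$
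|f(x)-c(x,r)|\le C_R\operatorname{osc}h+C_1\kappa^{-1}e^{3C_0\kappa/R}\,Je^{-\kappa b(x,r)}.
$$
Take $\kappa=4C_1$, and then $R$ so large that $e^{3C_0\kappa/R}\le2$. Multiplying by $e^{\kappa b(x,r)}$ gives
$$
J\le C_Re^{\kappa V}\operatorname{osc}h+\tfrac12J.
$$
So $J\le C\operatorname{osc}h$. The oscillation of $c(\cdot,r_0)$ is at most $C\|f\|_*$. Therefore
$$
\operatorname{osc}f\le C\operatorname{osc}\big((\lambda-K)f\big).
$$

Thus no $\lambda$ with $|\lambda|\ge\frac12$ is an approximate eigenvalue of $K$ on $L^\infty(\Gamma)/\mathbb C$, or on its closed subspace $C(\Gamma)/\mathbb C$. As before, both spectral radii are less than $\frac12$. The constants form a one-dimensional space, so they do not affect the essential spectrum. ∎

**Proof (of Theorem 1.3).** Let $K_mf$ be $K^mf$ minus its mean. By Theorem 1.1 and the dual of Theorem 1.2, there is $\varrho<\frac12$ such that $K_m$ has norm at most $C\varrho^m$ on both $L^\infty$ and $L^2$. On $L^{3/2}$ its norm grows at most exponentially in $m$. The Riesz–Thorin theorem gives the assertion on spectral radii, for $q\ge2$ and for $q$ slightly below $2$.

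By Theorem 1.1, Neumann's series converges geometrically in $C(\Gamma)/\mathbb C$. Its sum $f$ satisfies $(\frac12+K)f=h$ modulo constants.

For smooth $\psi$, the double layer potential in $\Omega$ is $\psi(x)+\int_\Omega G_x\cdot\nabla\psi$. By (2.3), it is continuous on $\overline\Omega$ with boundary values $(\frac12+K)\psi$. The maximum principle and density extend this statement to all continuous densities, in particular to $f$. ∎
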